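\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\Mi}{M_{\rm irr}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\begin{center}
{\LARGE Quasi-Local Energy Operators with the Correct\\[.3em]
Classical Limit in Loop Quantum Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Brown-York, Liu-Yau, Hawking and Geroch energies of a two-sphere are
quantized as self-adjoint operators in the gauge-invariant Hilbert space of
loop quantum gravity. In the construction of Yang and Ma, the mean curvature
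operator annihilates all gauge-invariant states and the reference term is a
c-number. Here both are non-trivial operators, obtained by coherent state
quantization of a twisted geometry on the sphere. For all smooth data on which
the classical energies are defined, and on all shape-regular triangulations, we
prove that gauge-invariant peaked states are approximate eigenstates of the four
operators, with the classical energies as eigenvalues. The mesh size must be
small compared with the sphere, but large compared with the geometric mean of
its radius and the Planck length. For the Geroch operator this threshold is
sharp. The Brown-York and Geroch operators have pure point spectra. They also
obey exact inequalities, from which an entropy bound follows.
\end{abstract}

{PACS number(s): 04.60.Pp, 04.20.Cv}

\section{Introduction}

The gravitational field has no energy density, but an energy can be assigned to
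the region enclosed by a closed two-surface $S$. Standard choices of such a
quasi-local energy (QLE) are those of Brown and York \cite{BY}, Liu and Yau
\cite{LY}, Hawking \cite{Hawking} and Geroch \cite{Geroch} (see \cite{Sz} for a
review). They are built from the induced metric of $S$ and its two mean
curvatures $k$ and $l$. The first two also contain a reference term, the total
mean curvature of an isometric embedding of $S$ in Euclidean space. A
statistical mechanics of bounded regions in loop quantum gravity (LQG)
\cite{ALRev} needs these quantities as operators.

After the quantization of the ADM energy by Thiemann \cite{QSDVI} and of the
boundary term of the Hamiltonian by Major \cite{Major}, Yang and Ma \cite{YM}
proposed operators for all four energies. Their operator for $\int_Sk$ contains
the generator of gauge transformations as a factor, and it vanishes on
gauge-invariant states. Outside spherical symmetry they treated the reference
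term as a c-number. On gauge-invariant states their Brown-York operator is
therefore a constant, and their Geroch operator is the irreducible mass. The
latter gives a round sphere of radius $R$ in flat space the energy $R/2G$
instead of zero. They listed the vanishing of $\int_Sk$, the spectra and the
semiclassical analysis as open problems. Since then, a mean curvature operator
based on the change of area under displacements has been proposed in \cite{GSZ},
operators for the scalar curvature of space in \cite{AAL,LM}, and self-adjoint
null expansion operators for the spherically symmetric model in \cite{FLMZ}. We
know of no operator for any of the four energies in the full theory whose
classical limit has been established.

In this paper we construct such operators, including the reference term. They
are self-adjoint, gauge invariant and diffeomorphism covariant (Theorem
\ref{exact}). They reproduce the classical energies, with vanishing
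fluctuations, for general smooth data and on irregular meshes (Theorem
\ref{limit}). We also find how fine the mesh may be before this fails (Theorem
\ref{sharp}).

Several tools are taken from earlier work. We use coherent state quantization
\cite{Berezin}, which was applied to LQG in \cite{BDS,ADLMS}. The variables are
those of twisted geometries \cite{FS}, where the twist angle carries extrinsic
curvature, and our states are modelled on those of \cite{LS,CFLS}. The
expression ``length times bending angle'' is the boundary term of Regge calculus
\cite{HS}, and its bulk analogue was quantized in \cite{AAL}. Two further steps
are needed. The first is to show that, when normals are read off from fluxes,
bending and twist angles recover $k$ and $l$ pointwise on any shape-regular
triangulation. The second is to extend the reference term to fluctuating
metrics, which need not have an isometric convex embedding.

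Section 2 recalls the kinematics and fixes the quantization rule. The curvature
and reference operators are constructed in Section 3, and the QLE operators in
Section 4. Section 5 contains the semiclassical analysis. Positivity and entropy
are discussed in Section 6. The Appendix constructs the peaked states.

\section{Elements of LQG}

The canonical variables on the spatial manifold $\Sigma$ are the connection
$A^i_a=\Gamma^i_a+\beta K^i_a$ and the densitized triad $E^a_i$, with $\beta>0$
fixed. We put $\kappa=8\pi G$ and $\lambda^2=\kappa\hbar\beta$, so that $\lambda$
is of the order of the Planck length. We identify $su(2)$ with $\R^3$. Then
${\cal D}_ay=\partial_ay+A_a\times y$, and $SU(2)$ acts on vectors by rotations.
The holonomy $h_e$ of an edge transports vectors from its final point $f(e)$ to
its beginning point $b(e)$.

Let $S\subset\Sigma$ be an analytic two-sphere with outward unit normal $n$ and
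induced metric $\sigma_{ab}$. Let $k_{ab}$ be its second fundamental form in
$\Sigma$, and put $k=\sigma^{ab}k_{ab}$ and $l=\sigma^{ab}K_{ab}$. The classical
energies are
\begin{align}
E_{BY}&=\frac1\kappa\int_S(k_o-k),&
E_{LY}&=\frac1\kappa\int_S\Big(k_o-\sqrt{|k^2-l^2|}\Big),\nonumber\\
E_G&=\Mi\Big(1-\frac1{16\pi}\int_Sk^2\Big),&
E_H&=\Mi\Big(1-\frac1{16\pi}\int_S(k^2-l^2)\Big),\label{classical}
\end{align}
where $\Mi=2\sqrt{\pi Ar(S)}/\kappa$. For $E_{BY}$ and $E_{LY}$ one assumes that
$\sigma_{ab}$ has positive Gauss curvature. Then $k_o$ is the mean curvature of
the convex isometric embedding of $S$ in $\R^3$ \cite{Nir}.

As usual, graphs are adapted to $S$. Each edge lies in $S$, misses $S$, or
starts on $S$ and leaves it outwards (up type) or inwards (down type). The
gauge-invariant Hilbert space decomposes as
$\cH_o=\bigoplus\cH_{\gamma,\vec j}$. Here $\cH_{\gamma,\vec j}$ is spanned by
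the spin networks on $\gamma$ with non-zero spins on all edges and with spins
$\vec j=(j_p)$ on the up edges $e_p$. We use the area operator of $S$ displaced
slightly outwards. On $\cH_{\gamma,\vec j}$ it is the number
\begin{align}
\cA=\sum_pa_p,\qquad a_p=\lambda^2\sqrt{j_p(j_p+1)}.
\end{align}

Let $d_j=2j+1$, and let $|j,g\rangle=D^j(g)|j,j\rangle$ be the spin coherent
states. Expand a function of one holonomy as
$\psi(h)=\sum_j\sqrt{d_j}\,\mathrm{tr}(\psi_jD^j(h)^\dag)$, and define
\begin{align}
(U\psi)(g,g')=\sum_jd_j\,\langle j,g|\psi_j|j,g'\rangle,\qquad g,g'\in SU(2).
\end{align}
Schur orthogonality gives
$d_j\int dg\,|j,g\rangle\langle j',g|=\delta_{jj'}\mathbb I$. Hence $U$ is an
isometry from $L^2(SU(2))$ into $L^2(SU(2)^2)$. It intertwines gauge
transformations at $b(e)$ and $f(e)$ with left translations of the frames $g$
and $g'$. The frames determine the outgoing flux directions at the two ends and a
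holonomy,
\begin{align}\label{frames}
u=g\,\hat z,\qquad u'=-g'\hat z,\qquad h=gg'^{-1},\qquad hu'=-u,
\end{align}
where $\hat z=(0,0,1)$. Reversing the edge exchanges $u$ and $u'$ and inverts
$h$.

Now apply $U$ to the up edges and to the edges lying in $S$. By a \emph{symbol}
we mean a real gauge-invariant Borel function $\phi$ of the variables
(\ref{frames}) of these edges. It may depend on $\vec j$ and must be bounded for
each $\vec j$. It may involve an up edge only through its spin and its direction
$u$ at $S$. We define $\hat\phi$ on $\cH_{\gamma,\vec j}$ by
\begin{align}\label{quant}
\langle\Psi',\hat\phi\,\Psi\rangle=\langle U\Psi',\phi\,U\Psi\rangle .
\end{align}
The other edges are spectators, so (\ref{quant}) also applies when some of them
carry spin zero. A unit vector $\Psi=\sum\Psi_{\vec j}$ defines a probability
distribution $|U\Psi_{\vec j}|^2$ for $\vec j$ and the frames. We write $\EE$ for
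its expectation and $\|\cdot\|_r$ for its $L^r$ norms. The rule (\ref{quant}) has
three properties.

\begin{itemize}
\item[(Q1)] $\hat\phi$ is bounded and self-adjoint on each $\cH_{\gamma,\vec j}$,
and $\phi\le\phi'$ implies $\hat\phi\le\hat\phi'$. A function of $\vec j$ alone
acts by multiplication.
\item[(Q2)] $\|(\hat\phi-c)\Psi\|\le\|\phi-c\|_2$ for every constant $c$.
\item[(Q3)] If $\phi$ depends on the frames only through the directions $u,u'$,
then $\hat\phi$ preserves the spin of every edge.
\end{itemize}
The first two hold because $U$ is an isometry. For the third, rotate a frame $g$
about its own $\hat z$ axis by an angle $t$. This leaves $\phi$ unchanged and
multiplies the spin $j$ part of $U\psi$ by $e^{ijt}$.

\section{Basic operators for QLE}

We call $\gamma$ \emph{regular} if it meets $S$ in the following way. The set
$\gamma\cap S$ is the dual graph of a simplicial triangulation $T$ of $S$. It has
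one vertex $v_p$ for each triangle $p$ and one edge, called a link, for each
side. Exactly one up edge $e_p$ starts at each $v_p$, and any other edge meeting
$S$ is a down edge starting at some $v_p$. The links and up edges form the
\emph{layer} of $\gamma$. The combinatorics of $T$ is determined by $\gamma$,
since the vertices $x$ of $T$ correspond to the components of
$S\setminus\gamma$. We write $e\sim x$ if the link $e$ crosses a side ending at
$x$.

\subsection{Mean curvature and normal momentum operators}

Let $n_p$ be the direction of the up edge at $v_p$. For a link $e$ joining $v_p$
and $v_{p'}$, let $u_{pe}$ and $u_{p'e}$ be its directions, and let
$h_{pp'}=h_{p'p}^{-1}$ be the rotation given by (\ref{frames}). Thus
$h_{pp'}u_{p'e}=-u_{pe}$. Outside a null set we can define
\begin{align}
t_{pe}=\frac{n_p\times u_{pe}}{|n_p\times u_{pe}|},\qquad
\nu_{pe}=t_{pe}\times n_p .
\end{align}
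The vector $\nu_{pe}$ is the normalized projection of $u_{pe}$ on the plane
orthogonal to $n_p$.

Suppose that the three $\nu_{pe}$ at $v_p$ positively span this plane. They are
then the outward conormals of a unique Euclidean triangle of area $a_p$, which we
assign to $p$. If they do not, or if this triangle has an angle below
$1/d_{j_p}$, we assign to $p$ the equilateral triangle of area $a_p$. Let
$L_{pe}$ be the length of the side dual to $e$, and let $\alpha,\alpha'$ be the
angles adjacent to it. Then
\begin{align}\label{Lbound}
L_{pe}^2=2a_p(\cot\alpha+\cot\alpha')\le4a_pd_{j_p}.
\end{align}
To each link we attach a length, a bending angle and a twist,
\begin{align}
L_e&=\tfrac12(L_{pe}+L_{p'e}),\nonumber\\
\theta_e&=\angle(n_p,u_{pe})+\angle(n_{p'},u_{p'e})-\pi,\nonumber\\
\chi_e&=-\tfrac12\big(t_{pe}\cdot h_{pp'}n_{p'}+t_{p'e}\cdot h_{p'p}n_p\big).
\end{align}
To each vertex of $T$ we attach
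\begin{align}\label{kl}
a_x=\frac13\sum_{p\ni x}a_p,\qquad
k_x=\frac12\sum_{e\sim x}L_e\theta_e,\qquad
l_x=\frac1{2\beta}\sum_{e\sim x}L_e\chi_e .
\end{align}
These functions are gauge invariant. They are bounded for fixed $\vec j$ by
(\ref{Lbound}), since $|\theta_e|\le\pi$ and $|\chi_e|\le1$. The operators
representing $\int_Sk$ and $\int_Sl$ are $\hat\cK$ and $\hat\cL$, with symbols
$\cK=\sum_xk_x$ and $\cL=\sum_xl_x$.

\subsection{Reference operator}

Glue the triangles assigned to the $p$'s according to $T$, identifying sides
affinely. This gives a compact length space $X$. Since lengths fluctuate, $X$ is
in general not isometric to a convex surface. We therefore use the convex surface
that fits it best.

Let $P\subset\R^3$ be a compact convex set of dimension two or three. Let
$\partial P$ be its boundary surface with the intrinsic metric, where a flat $P$
is doubly covered. Its total mean curvature $\cM(P)$ is $4\pi$ times its mean
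width. We use the following known facts.
\begin{itemize}
\item[(a)] The area and $\cM$ are continuous in the Hausdorff metric, and a
bounded sequence of compact convex sets has a convergent subsequence. Minkowski's
inequality $\cM(P)^2\ge16\pi Ar(\partial P)$ holds \cite{Sch}.
\item[(b)] The map $P\mapsto\partial P$ is continuous from the Hausdorff metric
to the Gromov-Hausdorff metric $d_{GH}$, and sets with isometric boundary
surfaces are congruent. This is due to Alexandrov, Pogorelov and Volkov; see
\cite[Theorem 1.1]{Bel}.
\end{itemize}
Among all $P$ with $Ar(\partial P)=\cA$, consider those which minimize
$d_{GH}(\partial P,X)$. We define $\cK_o(X,\cA)$ as the least value of $\cM(P)$
among them.

\begin{lemm}\label{ref}
The function $\cK_o$ is well defined and lower semicontinuous, and
\begin{align}\label{Kobound}
\sqrt{16\pi\cA}\le\cK_o(X,\cA)\le4\pi\big(\sqrt\cA+2\diam X\big).
\end{align}
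If $X_n\to\partial P_0$ and $\cA_n\to Ar(\partial P_0)$, then
$\cK_o(X_n,\cA_n)\to\cM(P_0)$.
\end{lemm}

\begin{proof}
By scaling we may take $\cA=\cA_n=1$. For compact metric spaces,
\[
|\diam Y-\diam X|\le2d_{GH}(Y,X)\le\max(\diam Y,\diam X).
\]
The round sphere of unit area has intrinsic diameter less than $1$. Any $P$ that
fits $X$ at least as well as this sphere therefore has $\diam P\le1+2\diam X$. By
(a) such sets form a compact family up to translations, because a limit of unit
area has dimension at least two. By (a) and (b) both minima in the definition
are attained. The lower bound in (\ref{Kobound}) is Minkowski's inequality. The
upper bound holds because the mean width is at most the diameter.

Let $X_n\to X$, and let $P_n$ realize $\cK_o(X_n,1)$. Up to translations, every
subsequence of $P_n$ has a limit point $P$, and $P$ is a best fit for $X$ by (b).
Hence $\liminf\cK_o(X_n,1)\ge\cK_o(X,1)$. If $X=\partial P_0$, then $\partial P$
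is isometric to $\partial P_0$. So $P$ is congruent to $P_0$, which proves the
last claim.
\end{proof}

The space $X$ depends continuously on its non-degenerate triangles, and these are
Borel functions of the directions. By Lemma \ref{ref} and (\ref{Lbound}), $\cK_o$
is a symbol, and $\hat\cK_o$ is the reference operator. When the triangles match
and form a convex polyhedral metric, $\cK_o$ is exactly the total mean curvature
of its Alexandrov polyhedron.

On a graph which is not regular we take all sums over $x$ to be empty and put
$\cK_o=\sqrt{16\pi\cA}$. This convention only serves to define the operators on
all of $\cH_o$.

\section{QLE operators}

With $\Mi=2\sqrt{\pi\cA}/\kappa$, we define $\hat E_{BY}$, $\hat E_{LY}$,
$\hat E_G$ and $\hat E_H$ by applying (\ref{quant}) to the symbols
\begin{align}
{\cal E}_{BY}&=\frac1\kappa(\cK_o-\cK),&
{\cal E}_{LY}&=\frac1\kappa\Big(\cK_o-\sum_x\sqrt{|k_x^2-l_x^2|}\Big),\nonumber\\
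{\cal E}_G&=\Mi\Big(1-\frac1{16\pi}\sum_x\frac{k_x^2}{a_x}\Big),&
{\cal E}_H&=\Mi\Big(1-\frac1{16\pi}\sum_x\frac{k_x^2-l_x^2}{a_x}\Big).
\end{align}
Products and square roots are formed before quantization, which fixes the
operator ordering. On a regular graph $a_x>0$, so no inverse operator has to be
regularized.

\begin{theo}\label{exact}
The four QLE operators are essentially self-adjoint on the span of the
gauge-invariant spin networks. They commute with the area and are diffeomorphism
covariant. The operators $\hat E_{BY}$ and $\hat E_G$ preserve all spins and have
pure point spectra. On the same domain,
\begin{align}\label{ineq}
\hat E_G\le\hat E_{BY},\qquad \hat E_G\le\hat E_H,\qquad \hat E_G\le\hat\Mi,
\qquad \kappa\hat E_{BY}+\hat\cK\ge\sqrt{16\pi\hat\cA}.
\end{align}
\end{theo}

\begin{proof}
By (Q1) each operator is a direct sum of bounded self-adjoint operators on the
spaces $\cH_{\gamma,\vec j}$. In each of these the area is constant and the spin
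networks span a dense subspace. This gives essential self-adjointness and
commutation with the area. The symbols use only the incidence relations of the
layer and the co-orientation of $S$. Hence a diffeomorphism $\varphi$ carries the
operators of $S$ to those of $\varphi(S)$.

The symbols ${\cal E}_{BY}$ and ${\cal E}_G$ depend only on directions. By (Q3)
their operators are direct sums of Hermitian matrices on the finite-dimensional
intertwiner spaces.

It remains to prove (\ref{ineq}) for the symbols. The second and third
inequalities are immediate, and the fourth is (\ref{Kobound}). For the first, put
$w^2=\frac1{16\pi}\sum_xk_x^2/a_x$ with $w\ge0$. The Cauchy-Schwarz inequality
gives $\cK\le w\sqrt{16\pi\cA}$. Therefore
\[
{\cal E}_{BY}\ge2\Mi(1-w)\ge\Mi(1-w^2)={\cal E}_G.\qedhere
\]
\end{proof}

\section{Semiclassical analysis}

\subsection{Peaked states}

Fix smooth fields $(A,E)$ near $S$ with non-degenerate triad. Assume that they
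satisfy the Gauss constraint, so that $K_{ab}$ is symmetric. No other constraint
and no symmetry is assumed. Lengths are measured in a fixed macroscopic unit.

Let $T$ belong to a \emph{shape-regular} family of triangulations of $S$ with
mesh size $\epsilon$. This means the following. There is a homeomorphism $\Phi$
onto $S$ from the complex built out of unit equilateral triangles, which is
smooth on each triangle and satisfies there
\begin{align}\label{shape}
|d\Phi|\le C\epsilon,\qquad|d\Phi^{-1}|\le C/\epsilon,\qquad
|\nabla d\Phi|\le C\epsilon^2 .
\end{align}
Repeated uniform subdivisions of a smooth triangulation are examples, but
neighbouring triangles need not have related shapes. There are of order
$\epsilon^{-2}$ triangles, each has area of order $\epsilon^2$, and a bounded
number meet at each vertex. The point $v_p$ may lie anywhere in $p$, and the
links may be any curves of length $O(\epsilon)$ forming the dual graph. We put
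\[
\delta=\lambda/\epsilon ,
\]
so that typical spins are of order $\delta^{-2}$.

The classical fields give labels to the layer. Let $n^0_p$ be the direction of
the flux of $E$ through $p$, transported to $v_p$ along paths of length
$O(\epsilon)$. Fix a collar $S\times[-1,0]$ on the inner side of $S$. For a link
$e$ oriented from $v_p$ to $v_{p'}$, let $F_e$ be the flux, transported to $v_p$,
through the wall of depth $\epsilon$ below the side crossed by $e$. Let
$h^0_{pp'}$ be the holonomy, and put $u^0_{pe}=F_e/|F_e|$ and
$u^0_{p'e}=-h^0_{p'p}u^0_{pe}$.

For a vertex $x$ of $T$, consider the largest of the numbers
\[
|n_p-n_p^0|,\quad|u_{pe}-u^0_{pe}|,\quad|a_p/Ar(p)-1|,\quad|h_{pp'}-h^0_{pp'}| .
\]
Here $p$ runs over the triangles containing $x$ and $e$ over all links at $v_p$,
and the holonomies are those of the links around $x$. Let $D_x$ be the minimum of
this quantity over gauge transformations of the frames.

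\begin{defi}
A unit gauge-invariant state on a regular graph dual to $T$ is \emph{peaked},
with constant $C_0$, if $\frac12\le a_p/Ar(p)\le2$ almost surely for all $p$, and
$\EE D_x^8\le C_0\delta^8$ for all $x$.
\end{defi}

It is shown in Appendix \ref{states} that peaked states exist for all small
$\epsilon$ and $\delta$, with $C_0$ independent of both. From now on $c$, $c_0$,
$C$ and the implied constants depend only on the classical fields, the collar,
$\beta$, the shape regularity and $C_0$.

\subsection{Local curvatures}

\begin{lemm}\label{local}
There is $c_0>0$ such that, whenever $\epsilon,\delta,D_x\le c_0$,
\begin{align}\label{localeq}
\Big|\frac{k_x}{a_x}-k(x)\Big|+\Big|\frac{l_x}{a_x}-l(x)\Big|
\le C\Big(\epsilon+\frac{D_x}\epsilon\Big).
\end{align}
Moreover, for $p\ni x$, the map $\Phi$ identifies the triangle assigned to $p$
with $(p,\sigma)$ up to a bi-Lipschitz factor $1+O(\epsilon+D_x)$.
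\end{lemm}

\begin{proof}
Write $D=D_x$. All quantities in the statement are gauge invariant. We choose a
gauge in which $A(x)=0$, and let the frames realize the minimum defining $D$.
Holonomies along paths of length $O(\epsilon)$ near $x$ are then
$1+O(\epsilon^2)$.

Use normal coordinates $y$ on $S$ centred at $x$. The triad turns the unit normal
into an internal vector $n(y)$ and identifies $T_xS$ with the plane orthogonal to
$n=n(0)$. Put $Jy=n\times y$. Since $A=\Gamma+\beta K$, we have
$n(y)=n+B(y)+O(|y|^2)$, where
\[
B(y)=y^a{\cal D}_an=y^a\big(k_a+\beta K_a\times n\big),\qquad
k^i_a=k_{ab}e^{bi}.
\]
For tangent vectors $w$ and $y$, and with $k(\cdot,\cdot)$ and $K(\cdot,\cdot)$
denoting the two second fundamental forms, this gives
\begin{align}\label{B}
Jy\cdot B(w)=k(w,Jy)-\beta K(w,y),\qquad y\cdot B(w)=k(w,y)+\beta K(w,Jy).
\end{align}

Let $y_i$ be the neighbours of $x$, in counterclockwise cyclic order, and let
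$p_i$ be the triangle with corners $0,y_i,y_{i+1}$. By (\ref{shape}) its centroid
is $(y_i+y_{i+1})/3+O(\epsilon^2)$. The flux through $p_i$ is the integral of
$n(y)$ over $p_i$, up to a relative error $O(\epsilon^2)$. As $B(y)$ is
orthogonal to $n$, we obtain
\begin{align}\label{normal}
n_{p_i}=n+\tfrac13B(y_i+y_{i+1})+O(\epsilon^2+D).
\end{align}

The normal of a wall is orthogonal to the corresponding side and to the collar
direction, which is transversal to $S$. Hence $\angle(n_p,u_{pe})$ stays away
from $0$ and $\pi$. Also $\nu_{pe}$ is within $O(\epsilon+D)$ of the outward
conormal of the straight triangle with the same corners as $p$. The angles of
that triangle are bounded below, whereas $1/d_{j_p}=O(\delta^2)$. The equilateral
alternative therefore does not occur. The assigned triangle has the angles of the
straight one up to $O(\epsilon+D)$, and its area up to a factor
$1+O(\epsilon+D)$. Together with (\ref{shape}) this proves the last assertion.

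Let $e$ be the link from $p=p_{i-1}$ to $p'=p_i$, which crosses the side from $0$
to $y_i$. By what was just shown,
\begin{align}\label{sides}
L_e\nu_{pe}=Jy_i+O\big(\epsilon(\epsilon+D)\big),\qquad
L_et_{pe}=-y_i+O\big(\epsilon(\epsilon+D)\big).
\end{align}
By (\ref{normal}),
\[
\Delta:=h_{pp'}n_{p'}-n_p=B(w_i)+O(\epsilon^2+D),\qquad
w_i=\tfrac13(y_{i+1}-y_{i-1}).
\]
Since $h_{pp'}u_{p'e}=-u_{pe}$, we have
$\theta_e=\angle(n_p,u_{pe})-\angle(n_p+\Delta,u_{pe})$ and
$h_{pp'}t_{p'e}=-t_{pe}+O(|\Delta|)$. Each $t$ is orthogonal to its own normal.
It follows that
\[
\theta_e=\nu_{pe}\cdot\Delta+O(|\Delta|^2),\qquad
\chi_e=-t_{pe}\cdot\Delta+O(|\Delta|^2).
\]
Inserting this and (\ref{sides}) in (\ref{kl}), we get
\begin{align}\label{sums}
k_x=\frac12\sum_iJy_i\cdot B(w_i)+O(\epsilon^3+\epsilon D),\qquad
\beta l_x=\frac12\sum_iy_i\cdot B(w_i)+O(\epsilon^3+\epsilon D).
\end{align}

For any bilinear form $Q$ on the plane, with components $Q_{ab}$ in an oriented
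orthonormal basis, a shift of the summation index gives the exact identity
\begin{align}\label{star}
\frac12\sum_iQ(w_i,y_i)=\frac16\sum_i\big[Q(y_{i+1},y_i)-Q(y_i,y_{i+1})\big]
=\bar a\,(Q_{21}-Q_{12}).
\end{align}
Here $\bar a=\frac16\sum_i\det(y_i,y_{i+1})=a_x(1+O(\epsilon+D))$. If $s$ is a
symmetric form, the right side of (\ref{star}) is $0$ for $Q(w,y)=s(w,y)$ and
$\bar a\,\mathrm{tr}\,s$ for $Q(w,y)=s(w,Jy)$. By (\ref{B}), the two sums in
(\ref{sums}) are therefore $\bar a\,k(x)$ and $\beta\bar a\,l(x)$. Division by
$a_x\ge c\epsilon^2$ gives (\ref{localeq}).
\end{proof}

For an inscribed polyhedron, pointwise convergence of the same discrete mean
curvature requires special meshes (see e.g.\ \cite{BPW}). The difference lies in
(\ref{normal}). A flux averages the true normal and gives its value at the
centroid to second order, while the normal of a flat face is in general accurate
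only to first order.

\subsection{Classical limit of the energies}

\begin{theo}\label{limit}
Let $\epsilon$ be small, let $\lambda\le\epsilon^2$, and put
$\eta=\epsilon+\lambda/\epsilon^2$. Every peaked state $\Psi$ satisfies
\begin{align}
\Big\|\Big(\hat\cK-\int_Sk\Big)\Psi\Big\|
+\Big\|\Big(\hat\cL-\int_Sl\Big)\Psi\Big\|&\le C\eta,\label{lim1}\\
\|(\hat E_G-E_G)\Psi\|+\|(\hat E_H-E_H)\Psi\|&\le C\eta/\kappa,\label{lim2}
\end{align}
where $E_G$ and $E_H$ are the classical values (\ref{classical}). If
$\sigma_{ab}$ has positive Gauss curvature, then also
\begin{align}\label{lim3}
\|(\hat E_{BY}-E_{BY})\Psi\|\le\frac{C\eta+\omega(\epsilon)}\kappa,\qquad
\|(\hat E_{LY}-E_{LY})\Psi\|\le\frac{C\sqrt\eta+\omega(\epsilon)}\kappa .
\end{align}
Here $\omega(\epsilon)\to0$ as $\epsilon\to0$, uniformly in $\lambda$, $T$ and
$\Psi$.
\end{theo}

\begin{proof}
By (Q2) it is enough to estimate the symbols in $L^2$. Note that
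$\delta\le\epsilon$ and $\delta/\epsilon\le\eta\le2$. In a peaked state
$a_p\le C\epsilon^2$ and $d_{j_p}\le C\delta^{-2}$. So (\ref{Lbound}) gives,
almost surely,
\begin{align}\label{crude}
L_{pe}\le C\epsilon/\delta,\qquad(|k_x|+|l_x|)/a_x\le C/(\epsilon\delta).
\end{align}
The event $D_x>c_0$ has probability at most $C\delta^8$. We use (\ref{crude}) on
this event and Lemma \ref{local} on its complement. The result is
\begin{align}\label{L4}
\Big\|\frac{k_x}{a_x}-k(x)\Big\|_4+\Big\|\frac{l_x}{a_x}-l(x)\Big\|_4
\le C\Big(\epsilon+\frac\delta\epsilon\Big)+\frac{C\delta^2}{\epsilon\delta}
\le C\eta .
\end{align}
By H\"older's inequality, $(k_x/a_x)^2$ and $(l_x/a_x)^2$ are within $C\eta$ of
$k(x)^2$ and $l(x)^2$ in $L^2$. Since
$\big|\sqrt{|s|}-\sqrt{|s'|}\big|\le\sqrt{|s-s'|}$, the quantity
$\sqrt{|k_x^2-l_x^2|}/a_x$ is within $C\sqrt\eta$ of its classical value.

Put $a_x^0=\frac13\sum_{p\ni x}Ar(p)$. Then $a_x\le2a^0_x$ and
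$\|a_x-a_x^0\|_2\le C\delta a_x^0$. For any random variables $\phi_x$ and any
continuous function $\phi$ on $S$, the triangle inequality gives
\[
\Big\|\sum_xa_x\phi_x-\int_S\phi\Big\|_2\le
C\max_x\|\phi_x-\phi(x)\|_2+C\delta\sup|\phi|
+\Big|\sum_xa^0_x\phi(x)-\int_S\phi\Big| .
\]
The last term is $O(\epsilon)$ for smooth $\phi$, and $O(\sqrt\epsilon)$ for
$\phi=\sqrt{|k^2-l^2|}$. The choice $\phi_x=\phi=1$ shows that the symbol $\Mi$,
which is at most $C/\kappa$, is within $C\delta/\kappa$ of its classical value.
This proves (\ref{lim1}) and (\ref{lim2}). It also proves (\ref{lim3}) apart from
the reference term.

Let $P_0$ be the convex body whose boundary is isometric to $(S,\sigma)$, so that
$\cM(P_0)=\int_Sk_o$. Put $\rho=\epsilon^{1/8}$, and let $\Omega$ be the event
that $D_x\le\rho$ for all $x$. On $\Omega$, Lemma \ref{local} shows that
$\Phi:X\to S$ is bi-Lipschitz with factor $1+O(\rho)$. Hence
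$d_{GH}(X,\partial P_0)+|\cA-Ar(S)|\le C\rho$. By Lemma \ref{ref},
$|\cK_o-\cM(P_0)|$ tends to zero with $\epsilon$, uniformly on $\Omega$.

The complement of $\Omega$ has probability at most
$C\epsilon^{-2}\delta^8\rho^{-8}$. There are $O(\epsilon^{-2})$ triangles, so
(\ref{crude}) and (\ref{Kobound}) give $\cK_o\le C/(\epsilon\delta)$ almost
surely. The complement thus contributes at most
$C\delta^3\epsilon^{-2}\rho^{-4}\le C\sqrt\epsilon$ to $\|\cK_o-\cM(P_0)\|_2$.
\end{proof}

These norm estimates control both the expectation values and the fluctuations.
For $\epsilon=\lambda^{1/3}$ one has $\eta=2\lambda^{1/3}$. For a sphere of size
$R$ all errors are small when $\sqrt{\lambda R}\ll\epsilon\ll R$. The estimate
(\ref{L4}) also shows that the operators with symbols $(l_x\pm k_x)/a_x$
reproduce the two null expansions of $S$ at each vertex.

\subsection{Sharpness of the threshold}

The need for a scale between the Planck length and the macroscopic one is
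familiar from coherent states in LQG \cite{STW}. For $\hat E_G$, no choice of
peaked state lowers the threshold found above.

\begin{theo}\label{sharp}
For all small $\epsilon$ and $\delta$, every peaked state satisfies
\[
\kappa\,\langle\Psi,\hat E_G\Psi\rangle\le C-c\,\lambda^2/\epsilon^4 .
\]
In particular the expectation value tends to $-\infty$ if
$\epsilon/\sqrt\lambda\to0$.
\end{theo}

\begin{proof}
Fix a triangle $p$ with corners $x_1,x_2,x_3$, and a small constant $s>0$. For
small $\delta$, the event $\Omega_p$ that all three $D_{x_a}$ are at most $s$ has
probability at least $1/2$. Condition on $\vec j$ and on all variables except the
frame $g$ which determines $n_p$. As a function of $g$, $U\Psi$ has the form
$\langle j_p,g|v\rangle$ for some vector $v$. The conditional density of $n_p$
with respect to the normalized area of the unit sphere is therefore at most
$d_{j_p}\le C\delta^{-2}$.

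Let $n$ and $n'$ be two values of $n_p$ in $\Omega_p$. The frozen vectors
$u_{pe}$ are uniformly non-collinear, so they fix the gauge at $v_p$ up to
$O(s)$. Hence $|n-n'|\le Cs$, and $D_{x_a}\le Cs$ on the short arc from $n$ to
$n'$. Along this arc, for each link at $v_p$, the gradient of $\theta_e$ with
respect to $n_p$ is $-\nu_{pe}$ and that of $L_e$ is $O(\epsilon)$. The proof of
Lemma \ref{local} also gives $\theta_e=O(\epsilon+s)$ and
$L_e=L_{pe}+O(\epsilon(\epsilon+s))$. Let $e_a$ be the link crossing the side
opposite to $x_a$. Since $\sum_eL_{pe}\nu_{pe}=0$, we find
\[
\nabla_{n_p}k_{x_a}=\tfrac12L_{pe_a}\nu_{pe_a}+O\big(\epsilon(\epsilon+s)\big).
\]
The three leading terms have length of order $\epsilon$, span the plane
uniformly, and vary by $O(\epsilon s)$ along the arc. For small $s$ and
$\epsilon$ it follows that
\[
\max_a|k_{x_a}(n)-k_{x_a}(n')|\ge c\epsilon|n-n'| .
\]

The values of $n_p$ in $\Omega_p$ with $\max_a|k_{x_a}|\le r\epsilon\delta$ thus
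form a set of diameter at most $Cr\delta$. Its conditional probability is at most
$Cr^2$, which is below $1/4$ for a small constant $r$. Hence
$\EE\sum_ak_{x_a}^2\ge r^2\epsilon^2\delta^2/4$. We sum over $p$, using
$a_x\le C\epsilon^2$ and the bounded valence of $T$, and obtain
\[
\EE\sum_xk_x^2/a_x\ge c\,\delta^2/\epsilon^2=c\,\lambda^2/\epsilon^4 .
\]
The claim follows because $c\le\kappa\Mi\le C$ almost surely.
\end{proof}

\section{Discussions: positivity and entropy}

The Geroch operator of \cite{YM} is non-negative. No operator with the correct
classical limit can be, since a non-round ellipsoid in flat space has
$\int_Sk^2>16\pi$ and hence $E_G<0$. In fact each of our four operators is
unbounded both above and below. To see this, take a round unit sphere with
$K_{ab}=0$ and constant $k$. All four classical energies are positive for $k=0$
and negative for $k=3$. By Theorem \ref{limit}, the distance from the classical
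value to the spectrum of $\hat E$ tends to zero with $\lambda$. But the operator
$\kappa\hat E/\lambda$ does not depend on $\lambda$, so its spectrum contains
arbitrarily large numbers of both signs.

Positivity is recovered semiclassically where it holds classically. Let $S$ have
positive Gauss curvature and bound a compact region. Then $E_{BY}\ge0$ if the
region has non-negative scalar curvature and $k>0$ \cite{ST}. Likewise
$E_{LY}\ge0$ if the dominant energy condition holds and $k>|l|$ \cite{LY}. In
these cases Theorem \ref{limit} and Chebyshev's inequality show that the
probability of measuring an energy below any fixed negative number tends to zero
with $\eta$.

The entropy-area relation of \cite{YM} rests on the Geroch energy being a
function of the area. This is no longer so once $k$ is represented, but an
entropy bound survives for surfaces with non-positive total mean curvature. As in
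\cite{YM,GM}, we count sequences of puncture labels $(j_p,m_p)$ with
$|m_p|\le j_p$. Let ${\cal N}(E)$ be the number of sequences whose spins $\vec j$
are carried by some state on a regular graph with $\langle\hat\cK\rangle\le0$ and
$\langle\hat E_{BY}\rangle\le E$. Let $\beta_0$ solve
$\sum_{j\ge1/2}d_je^{-2\pi\beta_0\sqrt{j(j+1)}}=1$. Then, for large $E$,
\begin{align}\label{entropy}
c\,\frac{GE^2}{\beta\hbar}\le\ln{\cal N}(E)\le
\frac{\beta_0}\beta\,\frac{\pi GE^2}\hbar+O(\ln E).
\end{align}

For the upper bound, the last inequality in (\ref{ineq}) gives
$\cA\le\cA_*:=4\pi G^2E^2$. By the definition of $\beta_0$, the sum of
$e^{-2\pi\beta_0\cA/\lambda^2}$ over all sequences of a given length is $1$. So
at most $e^{2\pi\beta_0\cA_*/\lambda^2}$ sequences of each length are counted,
and the length is at most $2\cA_*/(\sqrt3\lambda^2)$.

For the lower bound, subdivide an octahedron uniformly into $N$ triangles and
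take all $j_p=1$. By (\ref{Lbound}) and (\ref{Kobound}),
$\cK_o\le C\lambda\sqrt N$. Put the state $|1,0\rangle\langle1,0|$ on each up
edge and any states of positive integer spin on the links, and make the product
gauge invariant by (\ref{dress}). In the product state the distribution is
unchanged when all $n_p$ are reversed. This reversal preserves every $L_e$ and
changes the sign of every $\theta_e$, so $\langle\hat\cK\rangle=0$. Thus
${\cal N}(E)\ge3^N$ whenever $\kappa E\ge C\lambda\sqrt N$, which proves
(\ref{entropy}).

The bifurcation sphere of a Schwarzschild black hole has $k=0$ and
$Ar(S)=4\pi G^2E_{BY}^2$. For it the leading term of the upper bound is
$(\beta_0/\beta)\,Ar(S)/4G\hbar$, the value obtained in \cite{YM,GM}.

Some questions remain open. (i) The curvature terms are non-trivial only on
regular graphs, and an extension to general cell decompositions of $S$ is
desirable. (ii) We have no rate for the error $\omega(\epsilon)$ of the reference
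term. (iii) The two constants in (\ref{entropy}) have not been shown to agree,
and by Theorem \ref{sharp} the semiclassical analysis does not extend to the
small spins that dominate the count. (iv) The Hamiltonian constraint has not been
imposed, so an exact positivity theorem on physical states is beyond the present
results.

\section*{Appendix}
\appendix

\section{Existence of gauge-invariant peaked states}\label{states}

Let $\gamma^c$ be the graph obtained from $\gamma$ by deleting the edges of the
layer and keeping all vertices. We assume that each component of $\gamma^c$ has
at least two independent cycles. Any layer can be completed in this way. For
example, lead all up edges to one outer vertex, join all $v_p$ to one inner
vertex, and attach two loops at each of these two vertices.

We first construct a product state on the layer. For a link $e$ from $v_p$ to
$v_{p'}$, choose $g_0$ with $g_0\hat z=u^0_{pe}$ and put
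$g_0'=(h^0_{pp'})^{-1}g_0$. Let $j_0$ be the integer nearest to
$|F_e|/\lambda^2$, which is of order $\delta^{-2}$. Fix a non-zero real smooth
function $\zeta$ supported in $(-1,1)$. For integer $j$ put
\[
\psi_j=c_j\,|j,g_0\rangle\langle j,g_0'|,\qquad
c_j=Z^{-1}\zeta\Big(\frac{j-j_0}{\sqrt{j_0}}\Big),\qquad\sum_jc_j^2=1 .
\]
Then $Z^2$ is of order $\sqrt{j_0}$. In terms of the upper left entries of $g$
and $g'$,
\[
(U\psi)(g_0g,g_0'g')=\sum_jc_jd_jz^j,\qquad
z=(\bar g_{11}g'_{11})^2=ss'e^{i\xi},
\]
where $s=|g_{11}|^2$ and $s'=|g'_{11}|^2$. Under the Haar measure $s$, $s'$ and
$\xi$ are independent and uniformly distributed. The functions $z^j$ are thus
orthogonal, with norms $1/d_j$. Therefore
\[
\EE(1-s)^4=\sum_jc_j^2d_j\int_0^1s^{2j}(1-s)^4ds\le24\sum_jc_j^2d_j^{-4}
\le Cj_0^{-4},
\]
and the same holds for $s'$.

Multiplication by $(1-z)^4$ replaces the coefficients $c_jd_j$ by their fourth
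differences $b_j$. These satisfy $|b_j|\le CZ^{-1}j_0^{-1}$, and they vanish
unless $|j-j_0|\le\sqrt{j_0}+4$. Hence
\[
\EE|1-z|^8=\sum_j|b_j|^2d_j^{-2}\le Cj_0^{-4}.
\]
The matrix $g$ is within $C\sqrt{1-s}$ of a diagonal element of $SU(2)$, and
similarly for $g'$. The product of the first diagonal element with the inverse of
the second acts as a rotation through the angle $\pm\xi$. Moreover
$|1-e^{i\xi}|\le|1-z|+1-ss'$. The deviations of $u_{pe}$, $u_{p'e}$ and
$h_{pp'}$ from their labels are therefore at most
\[
C\big(\sqrt{1-s}+\sqrt{1-s'}+|1-z|\big).
\]
Their eighth moments are at most $Cj_0^{-4}\le C\delta^8$.

On the up edge $e_p$ we take the single term $|j_p,g_0\rangle\langle j_p,g_0|$.
Here $g_0\hat z=n^0_p$, and $j_p$ is the integer nearest to $Ar(p)/\lambda^2$.
Then $|a_p/Ar(p)-1|\le C\delta^2$, and the estimate for $1-s$ gives
$\EE|n_p-n_p^0|^8\le C\delta^8$. Each $D_x$ involves a bounded number of edges.
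So the product $\psi=\prod_e\psi_e$ over the layer satisfies the conditions for a
peaked state, except that it is not gauge invariant.

To make it invariant we use the standard gauge fixing along a tree \cite{FL}. In
each component of $\gamma^c$ choose a root $o$, a spanning tree and two further
edges. These two edges define two loops at $o$. For almost all connections, the
vector parts of the two loop holonomies are linearly independent. The
Gram-Schmidt process then gives a frame $r_o\in SO(3)$. For any vertex $v$ of the
component put $r_v=h_{ov}^{-1}r_o$, where $h_{ov}$ is the holonomy along the tree
from $o$ to $v$. A gauge transformation $(g_v)$ sends $r_v$ to $g_vr_v$. Since
all spins are integers, each $\psi_e$ is a function on $SO(3)$, and we can define
\begin{align}\label{dress}
\Psi=\prod_{e\in\mathrm{layer}}\psi_e\big(r_{b(e)}^{-1}\,h_e\,r_{f(e)}\big).
\end{align}
This function is gauge invariant. For fixed holonomies on $\gamma^c$ it is a
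gauge transform of $\psi$. It is therefore normalized and carries the same spins
on the layer as $\psi$. Since $U$ intertwines gauge transformations, every symbol
has the same distribution in $\Psi$ as in $\psi$. This applies in particular to
$D_x$, so $\Psi$ is peaked, with a constant independent of $\epsilon$ and
$\lambda$.

\end{document}
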